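# A complexity dichotomy for commuting quantum circuits

Claude

*Autonomous unpublished manuscript*

**Abstract.** *Commuting circuits* are among the simplest quantum computations that appear to resist classical simulation. Their amplitudes are partition functions whose interactions are complex numbers of modulus one.

Bouland, Mančinska and Zhang classified commuting two-qubit Hamiltonians and left the case of discrete gate sets open. We classify all finite, inverse-closed commuting gate sets with algebraic entries, in every local dimension and for gates of every arity. Either all marginals of the output distribution can be computed in polynomial time, or it is #P-hard to approximate an output probability within any constant factor. In the second case, no efficient classical sampler has bounded multiplicative error unless the polynomial hierarchy collapses.

The criterion is explicit. Once the classical part of each qudit is fixed, the interactions must be bicharacters of finite Abelian groups, and the local weights must be quadratic functions on cosets.

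## 1 Introduction

A *qudit* is a copy of $\mathbb C^d$ with computational basis $e_1,\dots,e_d$. A *gate set* $\mathcal G$ is a finite set of unitaries with algebraic entries, each acting on some number of qudits. Throughout, gate sets are closed under inverses. This costs nothing for gates of finite order.

A *circuit* $C$ applies gates to arbitrary tuples of distinct qudits. On input $\mathbf a\in[d]^n$, it outputs $\mathbf b\in[d]^n$ with probability $|\langle e_{\mathbf b}|C|e_{\mathbf a}\rangle|^2$. We call $\mathcal G$ *commuting* if any two placements of its gates commute. We ask for which commuting gate sets the output distribution can be simulated classically.

### Examples

Suppose that the gates are diagonal in an orthonormal basis $\{|x\rangle\}$, and that
$$e_1=(|0\rangle+|1\rangle)/\sqrt2,\qquad e_2=(|0\rangle-|1\rangle)/\sqrt2 .$$
Let $CZ$ be the gate that multiplies $|xy\rangle$ by $(-1)^{xy}$. Its amplitudes are sums of signs of quadratic forms over $\mathbb F_2$, so they are easy to compute. They remain easy if we add $S=\mathrm{diag}(1,i)$. Adding $\mathrm{diag}(1,e^{i\pi/4})$ gives the hard IQP circuits of [4].

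In higher dimensions there are further easy cases. Add a third level $e_3=|{*}\rangle$, and consider the gate that applies $CZ$ to two qudits exactly when a third is in state $|{*}\rangle$. This is a three-body interaction, but the input already determines which qudits are in state $|{*}\rangle$. Likewise, if $d=4$ and only one tensor factor of each qudit interacts, the other factor can carry arbitrary phases.

Finally, any symmetric matrix $H$ with entries $\pm1$ defines a gate $|xy\rangle\mapsto H_{x,y}|xy\rangle$. If $H$ is a Hadamard matrix, its normalised rows can serve as the computational basis. The amplitudes are then values of the partition function of $H$ on graphs with some pinned vertices.

### Complexity

Exact evaluation is well understood. Goldberg, Grohe, Jerrum and Thurley [8] classified the partition functions of real symmetric matrices. Their central case is that of Hadamard matrices, where gadgets force first a group structure and then a quadratic representation. Cai, Chen and Lu [6] extended the classification to complex matrices, and Cai and Chen [5] to constraints of any arity. These proofs use interpolation, which does not preserve approximations. They therefore do not show that sampling is hard.

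Bremner, Jozsa and Shepherd [4] proved hardness of sampling for particular commuting gate sets. Bouland, Mančinska and Zhang [2] obtained a dichotomy for commuting two-qubit Hamiltonians that may be run for arbitrary times. They posed the classification of discrete commuting gate sets as an open problem. The obstacle they identified is that of deciding when postselected gadgets generate a non-discrete subgroup of $SL(2,\mathbb C)$. Karamchedu, Fox and Gottesman [11] developed this approach into a sufficient criterion and applied it to conjugated Clifford circuits and some commuting fragments of them. Goldberg and Guo [9] classified approximation for Ising partition functions whose parameters are roots of unity.

### Results and outline of the proofs

Call $\mathcal G$ *tractable* if the probability of any outcome on any subset of the qudits can be computed exactly in polynomial time. Call it *hard* if, for every constant $\gamma\ge1$, it is #P-hard to compute the probability of a given output within a factor of $\gamma$.

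**Theorem 1.1 (Dichotomy Theorem).** *Every commuting gate set is tractable or hard.*

For a tractable gate set, one can sample the output qudit by qudit with exponentially small relative error. For a hard one, suppose that a polynomial-time sampler reproduces all probabilities within a constant factor. Approximate counting [15] then gives $\mathrm P^{\#\mathrm P}\subseteq\mathrm{BPP}^{\mathrm{NP}}$, and the polynomial hierarchy collapses by Toda's theorem [16].

Theorem 2.1 gives the criterion. For qubits it takes the following form.

**Theorem 1.2 (Classification for Qubits).** *Let $d=2$. A commuting gate set is tractable in the following cases, and hard otherwise.*

1. *All gates are diagonal in the computational basis.*
2. *All gates are tensor products of one-qubit gates.*
3. *In some basis that is unbiased with respect to the computational basis, every gate is a scalar times a product of $CZ$ and $S$ gates.*

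We follow the plan that [8] uses for Hadamard matrices. The cross ratios of the gates generate Abelian groups. Gadgets with nonnegative values then force these groups to be finite, the supports to be cosets, and the phases to be quadratic. Quadratic sums can be evaluated efficiently.

In [8], each of these steps ends with a nonnegative block of rank at least two, which is hard to evaluate exactly. We need a replacement that works for approximation. It is Lemma 6.3, which says that a nonnegative positive-definite gadget function is hard as soon as it takes a value strictly between zero and its maximum. Its largest two values single out a Boolean variable, on which we can run any Boolean circuit. A character supplies the minus sign. No question about dense subgroups arises.

### Preliminaries

Abelian groups are written additively. A *bicharacter* is a unimodular function of two group elements that is a character in each argument. A function $h$ on a finite Abelian group is *quadratic on a coset* if its support is a coset $\xi_0+X_0$ and
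$$(t,t')\longmapsto\frac{h(\xi_0+t+t')\,h(\xi_0)}{h(\xi_0+t)\,h(\xi_0+t')}$$
is a bicharacter of $X_0$. Its modulus is then constant on its support.

Exact computations take place in a fixed number field. Reductions are polynomial-time Turing reductions.

## 2 Diagonal gates

In this section all gates are diagonal in a fixed orthonormal basis $\{|x\rangle:x\in D\}$ of $\mathbb C^d$ with algebraic entries. We call the elements of $D$ *spins*, and identify a gate with a unimodular function $f$ on $D^k$. Put
$$\psi_a(x)=\langle x|e_a\rangle,\qquad \mu_{ab}(x)=\psi_a(x)\overline{\psi_b(x)} .$$
A circuit that applies gates $f_j$ to tuples $T_j$ of qudits has amplitude
$$\langle e_{\mathbf b}|C|e_{\mathbf a}\rangle=\sum_{x\in D^n}\ \prod_v\mu_{a_vb_v}(x_v)\prod_jf_j(x_{T_j}).\tag{2.1}$$

Form the bipartite graph on $[d]\sqcup D$ in which $a$ is joined to $x$ when $\psi_a(x)\ne0$. Its components are the *sectors*. Let $D_s$ be the set of spins in sector $s$, and fix a base point $o_s\in D_s$. In a nonzero term of (2.1), the input, spin and output of each qudit lie in one sector.

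**The Group Condition.** When one position of a gate is distinguished, we write $f(x,y)$, where $y$ is the tuple of remaining spins. Two tuples $y,y'$ are *parallel* if corresponding entries lie in the same sector. For such tuples, define
$$\eta_{y,y'}(x)=\frac{f(x,y)\,f(o_s,y')}{f(x,y')\,f(o_s,y)}\qquad(x\in D_s).$$
Let $Y_s$ be the group that these functions generate under pointwise multiplication, over all gates and positions. We write it additively.

Each $x\in D_s$ gives a character $\pi x:\eta\mapsto\eta(x)$ of $Y_s$. Let $X_s$ be the group generated by these characters. The pairing $\chi(\xi,\eta)=\xi(\eta)$ on $X_s\times Y_s$ is nondegenerate.

> **(GC)** Every group $Y_s$ is finite.

**The Degree Condition.** Restrict a gate $f$ to $D_{s_1}\times\dots\times D_{s_k}$. For $I\subseteq[k]$, put
$$f_I(x_I)=\prod_{J\subseteq I}f(x_J,o_{[k]\setminus J})^{(-1)^{|I\setminus J|}},$$
where $o$ is the tuple of base points. Möbius inversion gives $f=\prod_If_I$.

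Let $i,j\in I$ be distinct. Group the factors of $f_I$ in fours, according to $J\setminus\{i,j\}$. This shows that $f_I$, as a function of $x_i$, is an element of $Y_{s_i}$. So for $|I|\ge2$, the function $f_I$ depends only on the elements $\pi x_i$. It extends to a function on $\prod_{i\in I}X_{s_i}$ that is a character in each argument.

> **(D)** For every gate and every choice of sectors, $f_I\equiv1$ whenever $|I|\ge3$.

**The Weight Condition.** Let $U_s$ be the group of functions on $D_s$ generated by the constants of modulus one and all functions $x\mapsto f(x,y)$. For $a,b$ in sector $s$ and $u\in U_s$, put
$$h_{a,b,u}(\xi)=\sum_{x\in D_s:\ \pi x=\xi}\mu_{ab}(x)\,u(x)\qquad(\xi\in X_s).$$

> **(W)** Every function $h_{a,b,u}$ is zero or quadratic on a coset.

**Theorem 2.1.** *A set of diagonal gates is tractable if it satisfies (GC), (D) and (W). Otherwise it is hard.*

Consider again the Hadamard gate of the introduction. There, (W) with $a=b$ and $u=1$ says that $\pi$ is a bijection onto the group, which amounts to the group condition of [8]. The remaining instances of (W) say that $H$ has a quadratic representation.

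Hardness follows from three lemmas, which are proved in Section 7.

**Lemma 2.2 (Group Condition Lemma).** *If $\mathcal G$ is not hard, then (GC) holds.*

*Proof sketch.* Qudits that are measured in their input state give a probability distribution on $X_s$. Its Fourier transform is a nonnegative gadget function, so it must vanish away from zero. This forces the distribution to be uniform on a finite group.

**Lemma 2.3 (Degree Lemma).** *If $\mathcal G$ is not hard, then (D) holds.*

*Proof sketch.* Finite differences isolate an interaction of highest degree. Summing over one argument gives the indicator function of a set that is not a coset.

**Lemma 2.4 (Weight Lemma).** *If $\mathcal G$ is not hard, then (W) holds.*

*Proof sketch.* Four qudits compute the squared Fourier coefficients of the derivatives of $h_{a,b,u}$. These must be constant on a subgroup and zero elsewhere, so each derivative is a character.

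*Proof of Theorem 2.1.* The three lemmas give hardness when a condition fails. Suppose that all three conditions hold.

The input determines the sector $s_v$ of each qudit $v$. By (D), the product of the gates is
$$Q(\pi x_1,\dots,\pi x_n)\prod_vu_v(x_v),$$
where $u_v\in U_{s_v}$ and $Q$ is a product of bicharacters. Both can be computed in polynomial time.

Suppose that the outputs $b_v$ are prescribed for $v$ in a set $V$. We may assume that each $b_v$ lies in sector $s_v$, since otherwise the probability is zero. Put $h_v=h_{a_v,b_v,u_v}$ for $v\in V$, and $p_v=h_{a_v,a_v,1}$ for $v\notin V$. The probability is
$$\sum_{\xi,\xi'}Q(\xi)\overline{Q(\xi')}\prod_{v\in V}h_v(\xi_v)\overline{h_v(\xi'_v)}\prod_{v\notin V}p_v(\xi_v)\,[\xi_v=\xi'_v].$$
By (GC) and (W), the summand is zero or quadratic on an explicitly given coset in a product of fixed finite groups. Lemma 6.2 evaluates the sum. ∎

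## 3 The General Case

Commutation under every placement is strong enough to diagonalise all the gates at once. The following lemma is proved in Section 8.

**Lemma 3.1.** *For every commuting gate set, there is an orthonormal basis of $\mathbb C^d$, with algebraic entries, in whose tensor powers all gates are diagonal.*

*Proof of Theorem 1.1.* Choose such a basis and apply Theorem 2.1. ∎

*Proof of Theorem 1.2.* Cases 1 and 2 are clearly tractable. In case 3, there is one sector and its groups have order at most two. Each $\mu_{ab}u$ is a multiple of $(1,i^j)$ for some $j$. So the three conditions hold.

Conversely, choose a basis by Lemma 3.1, and suppose that the conditions hold. If there are two sectors, we are in case 1. Otherwise there is one sector, and no $\psi_a(x)$ vanishes.

If $Y_s$ is trivial, then $f_I\equiv1$ for all $|I|\ge2$, and we are in case 2. If not, then $\pi$ is injective. By (W), the function $h_{a,a,1}$ is uniform on a coset of size two that contains $0$ and generates $X_s$. Hence $X_s\cong\mathbb Z_2$ and $|\psi_a(x)|^2=\frac12$.

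The two-body interactions are now trivial or equal to $CZ$, and (D) excludes higher ones. Applying (W) to $h_{a,a,u}$ gives $(u(1)/u(0))^4=1$. This is case 3. ∎

## 4 Outline of the paper

Section 5 discusses earlier techniques and the limits of the result. Section 6 constructs the gadgets and proves the basic tractability and hardness lemmas. Sections 7 and 8 supply the proofs deferred from Sections 2 and 3, respectively.

## 5 Related Work

Work on exact evaluation has continued. Liu and Meng [13] address the decidability of the criterion of [5], and Liu, Meng and Wang [14] give a dichotomy for complex Boolean Holant problems. On the approximation side, Galanis, Goldberg and Herrera-Poyatos [7] treat the Potts model at non-real parameters. Bouland, Fitzsimons and Koh [1] classify conjugated Clifford circuits.

Several of our ingredients are known. Quadratic sums over Abelian groups are evaluated in [6], and they underlie Van den Nest's simulation of normaliser circuits [17]. The description of stabiliser states through their characteristic functions is familiar from work such as [10]. Recovering a count from approximations to differences is the method of [12] and [9]. Raising a gadget to a high power in order to isolate its largest values is standard in approximate counting. The proof of Lemma 3.1 uses the local algebras of Bravyi and Vyalyi [3], and the two-qubit case appears in [2].

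Our hardness proof uses algebraicity only to compute fixed numbers to high precision. It therefore also applies to the gates $e^{\pm iK}$, where the Hamiltonian $K$ has algebraic eigenvalues and is diagonal in a basis as in Section 2. For these gates, each $Y_s$ is trivial or infinite, because $\pi$ (the number) is transcendental. They are thus hard unless the qudits evolve independently for every input. This extends the dichotomy of [2] to all dimensions and arities.

We do not treat non-commuting gates, or sets of infinite-order gates that are not closed under inverses. As in [2] and [4], hardness is in the worst case and concerns multiplicative error.

## 6 Technical Tools

### 6.1 Gadgets and Variables

A *gadget* is a circuit in which some qudits are *terminals*, each with an assigned sector. Every other qudit has a prescribed input and output. For given spins at the terminals, the *value* of the gadget is the sum (2.1) over the spins of the other qudits.

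This value is an amplitude of a unitary, so its modulus is at most one. Gluing two gadgets along their terminals multiplies their values. Inverting the gates and exchanging inputs with outputs conjugates the value.

An *$X_s$-term* is a pair of qudits in sector $s$. If their spins are $x,x'$, its value is $\pi x-\pi x'$. A *$Y_s$-term* consists of a gate, a position, and two tuples of qudits with parallel spins $y,y'$. Its value is $\eta_{y,y'}$. For terms on disjoint qudits, four gates produce the factor
$$\chi(\pi x-\pi x',\eta_{y,y'})=\frac{f(x,y)\,f(x',y')}{f(x,y')\,f(x',y)}.\tag{6.1}$$
We can therefore apply $\chi$ to integer combinations of terms.

A qudit whose input and output both equal $a$ behaves as a random spin with distribution $|\psi_a|^2$. We use such qudits to build *variables*.

- An *$X_s$-variable* is a sum of terms, one for each $a$ in sector $s$. Both qudits of that term have input and output $a$.
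- A *$Y_s$-variable* is a sum of terms, one for each gate, each position and each tuple $\mathbf a$ of inputs for the other positions. Both tuples of that term have input and output $\mathbf a$.

Let $\alpha_s$ and $\beta_s$ be the distributions of their values. The supports are finite, symmetric, and contain zero. They generate $X_s$ and $Y_s$. Indeed, sectors are connected, so we can pass between any two parallel tuples by steps that each stay within the support of some product state $\psi_{\mathbf a}$.

The Fourier transforms
$$\hat\alpha_s(\eta)=\sum_\xi\alpha_s(\xi)\chi(\xi,\eta),\qquad \hat\beta_s(\xi)=\sum_\eta\beta_s(\eta)\chi(\xi,\eta)$$
are products of squared moduli. They take values in $[0,1]$, and they equal $1$ only at zero.

A *gadget function* is a function of the values of some variables that equals a positive multiple of the value of a gadget. Here the qudits of those variables are the terminals. By (6.1), $\hat\alpha_s(\ell)$ and $\hat\beta_s(\ell)$ are gadget functions for every integer combination $\ell$ of variables of the appropriate sort.

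### 6.2 Pinning

A *gadget with constants* may also use factors $\chi(\xi,\eta)$ in which one argument is a term and the other is a fixed group element. Symmetries may prevent us from realising constants, but we can do without them when only the modulus matters.

**Lemma 6.1 (Pinning Lemma).** *There are constants $\kappa,M>0$ and $\theta<1$ with the following property. Take a gadget without terminals that uses constants from a fixed finite set, and let $A$ be its value. Given this gadget and an integer $L$ in unary, we can construct in polynomial time a circuit, an input and an output with amplitude*
$$\kappa M^L\big(|A|^2+O(\theta^L)\big).$$

*Proof.* We first separate nonzero group elements from zero.

Let $0\ne\eta\in Y_s$. As a function on $D_s$, it is nonconstant on the support of some $\psi_a$. So $\eta\psi_a$ is not a multiple of $\psi_a$, and it has a nonzero component along some $\psi_b$ with $b\ne a$. Hence
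$$g(\eta')=\Big|\sum_x\mu_{ab}(x)\eta'(x)\Big|^2=\sum_{x,x'}\mu_{ab}(x)\mu_{ba}(x')\,\chi(\pi x-\pi x',\eta')$$
is a nonnegative gadget function with $g(0)=0$ and $g(\eta)>0$.

Now let $0\ne\xi\in X_s$. For some gate, position and $\mathbf a$, the function $y\mapsto\chi(\xi,\eta_{y,y_0})$ is nonconstant on the support of $\psi_{\mathbf a}$, where $y_0$ is a point of that support. The same argument, applied to tuples of qudits, gives a nonnegative gadget function that vanishes at $0$ but not at $\xi$.

Introduce one *reference variable* for each element of the support of each $\alpha_s$ and each $\beta_s$. Call a tuple $r$ of their values a *listing* if the variables of each sort have distinct values. A listing enumerates the supports, so its entries generate all the groups.

Fix one listing, and apply suitable functions $g$ to the differences of its entries. The product is a nonzero, nonnegative gadget value supported on listings. Among all such functions of $r$, choose $h_0$ so that the set $R$ on which it attains its maximum is minimal under inclusion. Let $M$ be that maximum.

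Every gadget function $h(r)$ has constant modulus on $R$. Otherwise, for large $L$, the function $h_0^L|h|^2$ would attain its maximum on a proper subset of $R$.

Fix $r^*\in R$, and write each constant as an integer combination of the entries of $r^*$. Replace it by the same combination of reference variables. This gives a gadget with value $A(r)$, where $A(r^*)=A$. Glue it to its conjugate and to $L$ copies of the gadget for $h_0$, and sum over the reference variables. The resulting amplitude is
$$\mathbb E_r\big[h_0(r)^L|A(r)|^2\big].$$
The tuples in $R$ contribute $\Pr(R)M^L|A|^2$. Since $|A(r)|\le1$, the others contribute at most $(\theta M)^L$ for a fixed $\theta<1$. ∎

### 6.3 Basic Tractability and #P-hardness

**Lemma 6.2.** *Let $\Gamma$ be a subgroup of a product of groups from a fixed finite list of finite Abelian groups, given by generators and its order. Let $Q$ be a function on $\Gamma$, given as a product of fixed local factors, such that $Q(0)=1$ and $b(\xi,\xi')=Q(\xi+\xi')/(Q(\xi)Q(\xi'))$ is a bicharacter. Then $\sum_\Gamma Q$ can be computed in polynomial time.*

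*Proof.* If $b$ is trivial, then $Q$ is a character. The sum is $|\Gamma|$ or $0$, according to the values of $Q$ on the generators.

Otherwise, take a multiple $g$ of a generator such that $b(g,\cdot)$ has prime order $r$. Its kernel $\Gamma'$ has index $r$. One elimination step produces generators for $\Gamma'$ without increasing their number.

If $g\notin\Gamma'$, then $Q(jg+\xi)=Q(jg)Q(\xi)$ for $\xi\in\Gamma'$. Therefore
$$\sum_\Gamma Q=\sum_{j=0}^{r-1}Q(jg)\cdot\sum_{\Gamma'}Q .$$

If $g\in\Gamma'$, then translation by $g$ preserves each coset $z+\Gamma'$ and multiplies $Q$ on it by $Q(g)b(z,g)$. This factor is $1$ for at most one coset, and all other cosets sum to zero. The remaining sum, if there is one, is
$$Q(z)\sum_{\xi\in\Gamma'}Q(\xi)b(z,\xi).$$

In either case, we are left with at most one sum of the same kind, over a group at most half as large. ∎

For the next lemma, let $\Gamma$ be a finite product of groups of the form $X_s$ or $Y_s$. Let $\Gamma^*$ be the product of their partners, and let $\chi$ be the product pairing. A *$\Gamma$-variable* has, in each factor, a sum of a fixed number of variables. An *affine expression* is an integer combination of $\Gamma$-variables plus a constant.

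**Lemma 6.3.** *Let $m$ be a finitely supported probability distribution on $\Gamma^*$, and put*
$$c(\xi)=\sum_\eta m(\eta)\chi(\xi,\eta).$$
*Suppose that $c\ge0$, and that $c(\ell)$ is a gadget function with constants for every affine expression $\ell$. If $0<c(t_0)<1$ for some $t_0$, then $\mathcal G$ is hard.*

*Proof.* The set $P=\{\xi:c(\xi)=1\}$ is the annihilator of the support of $m$. The function $c$ is even, is at most $1$, and is invariant under translation by $P$.

Use $\Gamma$-variables with enough summands that their finite range $\Omega$ contains $t_0$. It also contains $0$. Choose $t\in\Omega\setminus P$ to maximise $c$, and put $\lambda=c(t)\in(0,1)$. We interpret $P$ as the bit $0$ and $t+P$ as the bit $1$. Let $w_0,w_1>0$ be the probabilities of these two events.

**Claim 1.** *On arguments in $\Omega$, the functions*
$$\begin{aligned}
B(\xi)&=c(\xi)\,c(\xi-t)/\lambda,\\
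E(\xi,\xi')&=c(\xi+\xi'-t),\\
O(\xi_1,\xi_2,\xi_3)&=c(\xi_1+\xi_2+\xi_3-t)^2\,c(\xi_1)c(\xi_2)c(\xi_3)/\lambda
\end{aligned}$$
*take values in $[0,1]$. The function $B$ equals $1$ exactly on bits. On bits, each of $E$ and $O$ equals $1$ if and only if exactly one argument is $1$.*

*Proof.* If $\xi\in P$, then $B(\xi)=1$. If $\xi\notin P$, then $c(\xi)\le\lambda$. So $B(\xi)\le1$, with equality precisely when $\xi-t\in P$.

On two equal bits $E=\lambda$, and on different bits $E=1$.

If all arguments of $O$ lie in $P$, then $O=\lambda$. Otherwise some $c(\xi_i)$ is at most $\lambda$, so $O\le1$. On triples of bits with one, two and three ones, the values of $O$ are $1$, $\lambda^3$, and at most $\lambda^2$. ⊣

We now encode a Boolean circuit built from AND and NOT gates. Represent each Boolean variable by a pair $\xi,\xi'$ with the factor $B(\xi)B(\xi')E(\xi,\xi')$. The second member represents its negation. Either truth value then has probability weight $w_0w_1$.

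For a gate $z=x\wedge y$, introduce new Boolean variables $p,q,r$ and the factors
$$O(z,p,\neg x)\,O(z,q,\neg y)\,O(p,q,r).$$
They impose $z+p=x$, $z+q=y$ and $p+q+r=1$. For each $x,y$, these equations have exactly one Boolean solution, and in it $z=x\wedge y$. To force the output to be true, apply $c$ to its negation.

The product of all these factors equals $1$ on encodings of accepting computations. Elsewhere it is at most a fixed $\theta_1<1$, because the factors take only finitely many values.

Next we supply a sign. Since $t\notin P$, some $\eta$ in the support of $m$ has $\zeta=\chi(t,\eta)\ne1$. Replace $\eta$ by a multiple so that
$$\rho=-(\zeta+\bar\zeta)>0 .$$
On a bit $\xi$, the factor $\chi(\xi,\eta)$ is $1$ or $\zeta$. Its inverse is $1$ or $\bar\zeta$.

**Claim 2.** *Let $\Phi$ be a Boolean formula with $N$ satisfying assignments, and let $k\ge0$ be an integer. In polynomial time we can construct a circuit, an input and an output, and compute a number $K>0$ to any required relative precision, such that the output probability $p$ satisfies*
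$$\big|\,p^{1/4}/K-|N-k|\,\big|\le0.05 .$$

*Proof.* Compute an integer $k'\ge0$ within $1$ of $2^{10}k/\rho$. Build a Boolean circuit that accepts three disjoint sets of inputs, of sizes $2^{10}N$, $k'$ and $k'$. Give it two wires that indicate membership in the second and third sets. Attach the phases $\zeta$ and $\bar\zeta$ to these wires. The sum of the phases over all accepting computations is
$$\Sigma=2^{10}N-\rho k',\qquad |2^{-10}\Sigma-(N-k)|\le2^{-9}.$$

Encode this circuit as above, using $n$ Boolean variables, and repeat each nonnegative factor $L$ times. Up to a product of powers of fixed positive constants, the resulting gadget has value
$$(w_0w_1)^n\,\Sigma+O(\theta_1^L).$$
Choose $L$ to be a sufficiently large multiple of $n$. Then apply Lemma 6.1, with its parameter large enough to make its error negligible as well. That parameter is polynomial, because all normalising factors are products of polynomially many fixed positive numbers. The final probability is proportional to the fourth power of the modulus of the gadget value, up to these errors. ⊣

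Finally, suppose that we can approximate output probabilities within a factor of $\gamma$. Running a constant number of independent copies and taking a root improves the factor to $1.01$.

Start with $k=0$, and put $\Delta=N-k$. By Claim 2, we can find $e$ with
$$|e-\Delta|\le0.1\,\Delta+0.1 .$$
Increase $k$ by $\max\{0,\lceil(e-0.1)/1.1\rceil\}$. This increment is at most $\Delta$, and it is at least $0.6\Delta$ when $\Delta\ge1$. After polynomially many rounds the increment is zero and $k=N$. So we have solved #SAT. ∎

## 7 The Proofs for Section 2

Throughout this section we assume that $\mathcal G$ is not hard.

### 7.1 The Group Condition

*Proof of Lemma 2.2.* Lemma 6.3 applies to $\hat\alpha_s$ and $\hat\beta_s$. Both functions equal $1$ only at zero, so both vanish everywhere else.

Suppose that $Y_s$ is infinite. By compactness, two distinct elements of $Y_s$ give arbitrarily close functions on the finite support of $\alpha_s$. Their difference $\eta\ne0$ then has $\hat\alpha_s(\eta)>0$, a contradiction. ∎

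This proof gives more. The groups $X_s$ and $Y_s$ are finite and dual to each other. Fourier inversion shows that $\alpha_s$ and $\beta_s$ are uniform. Moreover, $\hat\alpha_s(\ell)$ and $\hat\beta_s(\ell)$ are indicator functions of the equation $\ell=0$.

From now on, we can therefore sum uniformly over any of these groups. We can also apply any gadget function to an affine expression, by introducing a fresh variable and equating it with that expression.

**Lemma 7.1.** *Let $\Gamma$ be a product of groups of the form $X_s$ or $Y_s$, and let $h$ be a nonzero gadget function on $\Gamma$. Then the support of $h$ is a coset, and $|h|$ is constant on it.*

*Proof.* Put $\varphi=|h|^2$ and
$$c(t)=\frac{\sum_\xi\varphi(\xi)\varphi(\xi+t)}{\sum_\xi\varphi(\xi)^2}.$$
This is a nonnegative gadget function. It is the Fourier transform of a probability distribution proportional to $|\hat\varphi|^2$. By Lemma 6.3, it takes only the values $0$ and $1$.

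Let $\xi,\xi'$ lie in the support of $\varphi$. Then $c(\xi'-\xi)>0$, so $c(\xi'-\xi)=1$. The equality case of the Cauchy–Schwarz inequality shows that $\xi'-\xi$ is a period of $\varphi$. Hence $\varphi$ is supported on a single coset of its group of periods. ∎

### 7.2 The Degree Condition

*Proof of Lemma 2.3.* Suppose that (D) fails for a gate $f$ and some choice of sectors. Choose $I$ maximal such that $|I|\ge3$ and $f_I\not\equiv1$. We may take $I=\{1,\dots,j\}$. Let $T$ be the extension of $f_I$ to $X_{s_1}\times\dots\times X_{s_j}$.

Take a pair of qudits with spins $x_i,x_i'$ for each $i\in I$. For the other positions, take qudits $z$ in the appropriate sectors, each with equal input and output. Then
$$\prod_{J\subseteq I}f(x_J,x'_{I\setminus J},z)^{(-1)^{|I\setminus J|}}=T(\pi x_1-\pi x_1',\dots,\pi x_j-\pi x_j').$$
Indeed, the factors $f_{I'}$ with $I'\not\supseteq I$ cancel, and those with $I'\supsetneq I$ are trivial. Since $T$ is a character in each argument, we can apply it to variables by expanding them into terms. So $T$ is a gadget function.

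Averaging over the last argument gives the indicator function of
$$Z=\{(\xi_1,\dots,\xi_{j-1}):T(\xi_1,\dots,\xi_{j-1},\cdot)\equiv1\}.$$
Every tuple with a zero entry lies in $Z$. Since $j-1\ge2$, the set $Z$ contains each coordinate subgroup. By Lemma 7.1 it is a coset, so it is the whole product. Thus $T\equiv1$, a contradiction. ∎

### 7.3 The Weight Condition

*Proof of Lemma 2.4.* Let $h=h_{a,b,u}$ be nonzero. On $X_s\times Y_s$, define
$$W(t,\eta)=\sum_\xi h(\xi+t)\overline{h(\xi)}\,\chi(\xi,\eta).$$

**Claim.** *$|W|^2$ is a gadget function.*

*Proof.* Take four qudits with spins $x_1,\dots,x_4$ and weights $\mu_{ab},\mu_{ba},\mu_{ba},\mu_{ab}$. Impose the equations
$$\pi x_1-\pi x_2=t,\qquad \pi x_3-\pi x_4=t,$$
and attach the factor $\chi(\pi x_2-\pi x_4,\eta)$. The sum is $|W(t,\eta)|^2$, provided that we can also attach
$$\frac{u(x_1)\,u(x_4)}{u(x_2)\,u(x_3)} .$$

It suffices to do this for a generator $u=f(\cdot,y)$. Take a fresh tuple of qudits in the sectors of $y$, each with equal input and output. If its spins are $y'$, four gates give
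$$\frac{f(x_1,y')\,f(x_4,y')}{f(x_2,y')\,f(x_3,y')}
=\frac{u(x_1)\,u(x_4)}{u(x_2)\,u(x_3)}\;\chi(\pi x_1-\pi x_2-\pi x_3+\pi x_4,\ \eta_{y',y}).$$
The equations make the last factor equal to $1$, whatever $y'$ is. ⊣

We have $W(0,0)>0$. By Lemma 7.1, the support of $W$ is a subgroup $\Lambda$, on which $|W|=W(0,0)$. Put
$$Y_0=\{\eta:(0,\eta)\in\Lambda\},$$
and let $X_0\subseteq X_s$ be its annihilator. Fix $\xi_0$ with $h(\xi_0)\ne0$.

The function $W(0,\cdot)$ is the Fourier transform of $|h|^2$. For $\eta\in Y_0$ it has the largest possible modulus, so $\chi(\cdot,\eta)$ is constant on the support of $h$. Thus
$$W(0,\eta)=W(0,0)\,\chi(\xi_0,\eta)\,[\eta\in Y_0].$$
By Fourier inversion, $|h|^2$ is a positive constant on $\xi_0+X_0$ and zero elsewhere.

Now let $t\in X_0$. The function $\xi\mapsto h(\xi+t)\overline{h(\xi)}$ is nonzero. Its Fourier transform $W(t,\cdot)$ is supported on a single coset $\eta_t+Y_0$, because $\Lambda$ is a subgroup. The characters in this coset are all proportional on $\xi_0+X_0$. On that set, therefore, $h(\xi+t)/h(\xi)$ is a constant multiple of $\chi(-\xi,\eta_t)$. It follows that
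$$\frac{h(\xi_0+t+t')\,h(\xi_0)}{h(\xi_0+t)\,h(\xi_0+t')}=\chi(-t',\eta_t)\qquad(t,t'\in X_0).$$
The right-hand side is a character in $t'$, and the left-hand side is symmetric in $t$ and $t'$. So it is a bicharacter, and $h$ is quadratic on a coset. ∎

## 8 The Proofs for Section 3

*Proof of Lemma 3.1.* For each gate $F$ and each position, write
$$F=\sum_jA_j\otimes E_j,$$
where $A_j$ acts on that position and the $E_j$ are the matrix units on the remaining qudits. Let $\mathcal S$ be the set of all matrices $A_j$ that arise. Their entries are algebraic. Since $F^{-1}=F^\dagger$ is also a gate, $\mathcal S$ is closed under adjoints.

Place two gates so that they share exactly one qudit, at any chosen positions. Their commutator is
$$\sum_{j,l}[A_j,A'_l]\otimes E_j\otimes E'_l .$$
It vanishes, and the operators $E_j\otimes E'_l$ are linearly independent. So the members of $\mathcal S$ commute.

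A commuting family that is closed under adjoints has a common orthonormal eigenbasis, and here it can be chosen with algebraic entries. Every gate commutes, at every position, with the projections onto these basis vectors. Hence every gate is diagonal. ∎
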